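\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbf k}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\Arr}{\mathcal A(M)}
\newcommand{\Aug}{\mathcal A^\bullet(M)}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Fast Queries of Fibered Barcodes from a Table of Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{augmented arrangement} of Lesnick and Wright is a data structure that
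quickly returns the barcode of a bipersistence module along any line of
non-negative slope. We give a short proof of their bounds on its size,
construction cost, and query time. The original construction carries a matrix
factorization from face to face of a line arrangement. Ours tabulates the rank
invariant once, using the ordinary persistence algorithm, and then finds the
barcodes at the faces by inclusion--exclusion. The geometry reduces to one
perturbation lemma. An optional refinement lowers the construction time from
$O(m^3\kappa)$ to $O(m^3\sqrt\kappa+m\kappa^2)$, where $m$ counts generators and
relations and $\kappa\le m^2$ is the size of the grid spanned by their grades.
\end{abstract}

\section{Introduction}

\subsection{Overview}
Persistent homology summarizes a one-parameter family of spaces by a barcode.
When data calls for two parameters, such as scale and density, there is no
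complete summary of this kind, but one can still take the barcode along a line in
the parameter plane. The software RIVET lets a user move such a line and watch
the barcode change. It relies on the augmented arrangement, which Lesnick and
Wright introduced in \cite{LW15} and treated more simply in \cite{LW}.

The hardest part of \cite{LW} is the construction. Its algorithm walks through
the faces of a line arrangement while maintaining an $RU$-decomposition of a
permuted presentation matrix. One must therefore know exactly how the rows and
columns move at each step. This takes a classification of the steps into three
types, a ``strong ordering'' invariant, several pointer structures, the vineyard
updates of \cite{CEM}, and a count of transpositions over the whole walk.

This paper proves the same theorems without any of those ingredients. The time
bound in \cite{LW} is large enough to pay for one Gaussian elimination per grid
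point, and that many eliminations give the ranks of all structure maps on the
grid. Once the ranks are tabulated, the multiplicity of any bar is an alternating
sum of four table entries. It then suffices to know that adjacent faces differ in
boundedly many possible endpoints of bars, without knowing which ones. We get this
from the same lemma that shows the data structure to be well defined.

\subsection{The Fibered Barcode}\label{sec:fibered}
Fix a field $\K$. A \emph{persistence module} over a poset is a functor from the
poset to finite-dimensional $\K$-vector spaces. We write $M_a$ for its spaces and
$M_{a,b}$ for its maps. A \emph{bipersistence module} is one over $\R^2$ with the
coordinatewise order. We say that $b$ \emph{dominates} $a$ if $a\le b$.

A \emph{chain} is a totally ordered set. By the structure theorem \cite{CB}, a
persistence module $N$ over a finite chain or over $\R$ is a direct sum of
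interval modules, and the multiset $\B(N)$ of these intervals, the
\emph{barcode}, is unique. In a chain we write $[a,b)=\{x\mid a\le x<b\}$,
allowing an extra largest element $\infty$ as an endpoint.

Let $M^C$ denote the restriction of a bipersistence module $M$ to a chain $C$.
A \emph{query line} is an affine line $\ell\subset\R^2$ with slope in
$[0,\infty]$. We call it \emph{oblique} if it is neither horizontal nor vertical.
Query lines are chains, and the assignment $\ell\mapsto\B(M^\ell)$ is the
\emph{fibered barcode} of $M$.

\subsection{The Augmented Arrangement}
From now on, $M$ is finitely presented and nonzero. Its augmented arrangement
$\Aug$ is built on a line arrangement $\Arr$ whose points represent query lines.
Each face $\Delta$ stores a multiset $\B^\Delta$ of pairs of points, its
\emph{barcode template}. A query finds a face at or next to $\ell$ and moves the
points of its template up or right onto $\ell$. The precise definitions, given in
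Section~\ref{sec:aug}, describe the same arrangement and templates as in
\cite{LW}.

\subsection{Main Results}
The input is a minimal presentation of $M$, that is, a matrix whose rows and
columns have labels in $\R^2$; see Section~\ref{sec:pres}. Let $m$ be the number
of rows plus the number of columns. Let $S$ be the set of labels, which is the
union of the supports of the 0th and 1st Betti numbers of $M$. Let $X$ and $Y$ be
the sets of first and second coordinates of labels, and put
\[G=X\times Y,\qquad \kappa=|G|\le m^2.\]
Costs are measured as in \cite{LW}, on a real RAM with unit-cost field elements
and field operations. We read $\log\kappa$ as at least $1$.

The following are the two main theorems of \cite{LW}, numbered 1.2 and 1.3 there.

\begin{theorem}\label{thm:build}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item The size of $\Aug$ is $O(m\kappa^2)$.
\item There is an algorithm that builds $\Aug$ from the presentation using time
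$O(m^3\kappa+\kappa^2(m+\log\kappa))$ and memory $O(m^2+m\kappa^2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cost}
Given $\Aug$ and a query line $\ell$, the barcode $\B(M^\ell)$ can be found in time
\begin{enumerate}[label=(\roman*)]
\item $O(\log\kappa+|\B(M^\ell)|)$, if $\ell$ is represented by a point in a face
of $\Arr$;
\item $O(\log\kappa+|\B(M^{\ell'})|)$ otherwise, for a line $\ell'$ that can be
chosen arbitrarily close to $\ell$.
\end{enumerate}
\end{theorem}

We make no genericity assumption. The proofs quote only the structure theorem,
the standard persistence algorithm, and the standard algorithms for line
arrangements, all of which are also used in \cite{LW}.

\begin{remark}
Since $\kappa\le m^2$, the time bound in Theorem~\ref{thm:build} is
$O(m^3\kappa)$. Section~\ref{sec:faster} improves it to
$O(m^3\sqrt\kappa+m\kappa^2)$, which matches the size bound when
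$\kappa\ge m^{4/3}$. Both bounds are $O(m^5)$ for $\kappa=\Theta(m^2)$. We make no
claim about practical speed.
\end{remark}

\subsection{Related Work}

\subsubsection*{Augmented Arrangements}
The data structure, the query formula, and the idea of computing each template
from a neighboring one are due to Lesnick and Wright \cite{LW15,LW}. Our
accounting of size and query time is also theirs. Lemma~\ref{lem:perturb}
sharpens the perturbation argument of \cite[Theorem~3.6]{LW} by adding a count,
which replaces the explicit update rules of \cite[Section~5.2]{LW}. Other ways to
pass between related filtrations \cite{LN,PP} still update matrix factorizations.
We know of no earlier construction of the augmented arrangement from a rank
table within the above bounds.

\subsubsection*{Joins and Galois Connections}
The floor map of Section~\ref{sec:push} appears in the work of Bapat et
al.~\cite{BBHLM}, who use it to study ranks and barcodes along lines. G\"ulen and
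McCleary \cite{GM} show that pulling a module back along a right adjoint pushes
its diagram forward along the left adjoint, and they apply this to fibered
barcodes. Our proof of Theorem~\ref{thm:query} is an elementary instance of that
principle.

\subsubsection*{The Rank Invariant}
The inclusion--exclusion formula is classical \cite{CEH}. Its consequence that a
multiplicity depends on just two steps of a path is the Path Invariance Lemma of
Morozov and Patel \cite{MP}. Computing all ranks from one staircase per grid point
is a method of Morozov \cite[Section~4.4.2]{Mo}; we use the plain version
described by Botnan, Lebovici, and Oudot \cite[Section~3]{BLO}. The matrix
reduction in Section~\ref{sec:faster} is a form of the bigraded reduction of
\cite{LW22}.

\subsection{Outline}
Section~\ref{sec:prelim} states the standard facts we use. Section~\ref{sec:aug}
contains the perturbation lemma, the definition of $\Aug$, and the size bound.
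Section~\ref{sec:query} treats queries. Section~\ref{sec:compute} describes the
construction, and Section~\ref{sec:complexity} adds up its cost.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Presentations}\label{sec:pres}
A \emph{presentation} over a poset is a matrix over $\K$ with rows and columns
labeled by elements of the poset, such that the column label dominates the row
label at every nonzero entry. Let $F_a$ be the span of the standard basis vectors
of the rows with label $\le a$, and let $R_a\subseteq F_a$ be the span of the
columns with label $\le a$. The module presented is $a\mapsto F_a/R_a$, with maps
induced by inclusion. We identify $M$ with the module presented by the input.
Minimality plays no further role.

The \emph{join} $\bigvee T$ of $T\subseteq S$ is its coordinatewise maximum. The
empty join is $\bot=(-\infty,-\infty)$, and all other joins lie in $G$. We extend
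$M$ by $M_\bot=0$.

\subsection{Barcodes and Ranks}

\begin{proposition}[Standard persistence algorithm \cite{ELZ,ZC}]\label{prop:std}
If a module over a finite chain is given by a presentation with $m$ rows and
columns in total, then its barcode has at most $m$ intervals and can be computed
in $O(m^3)$ time and $O(m^2)$ memory.
\end{proposition}

This applies to $M^C$ for every chain $C\subseteq G\cup\{\bot\}$ containing
$\bigvee S$. Indeed, replace each label by the least element of $C$ dominating
it. This takes $O(m^2)$ time, as $|C|\le 2m$, and leaves $F_a$ and $R_a$ unchanged
for all $a\in C$.

For $a\le b$, let $\rho(a,b)=\rank M_{a,b}$, and put $\rho(a,\infty)=0$. If
$a,b\in C$, then $\rho(a,b)$ is the number of intervals of $\B(M^C)$ containing
both points. Suppose $\bot\in C$, and write $p^-$ for the predecessor of $p$ in
$C\cup\{\infty\}$. No interval starts at $\bot$, and for $\bot<a<b$ the
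multiplicity of $[a,b)$ in $\B(M^C)$ is
\begin{equation}\label{eq:mult}
\bigl(\rho(a,b^-)-\rho(a^-,b^-)\bigr)-\bigl(\rho(a,b)-\rho(a^-,b)\bigr).
\end{equation}
This holds because the first difference counts the intervals that start at $a$
and contain $b^-$, and the second counts those that start at $a$ and contain $b$.

\subsection{Line Arrangements}\label{sec:arr}
Finitely many non-vertical lines, together with the boundary line, cut the
half-plane $[0,\infty)\times\R$ into relatively open convex cells, called
vertices, edges, and faces.

\begin{proposition}[\cite{BO,BCKO,EGS,Ki}]\label{prop:arr}
For $n\ge2$, an arrangement of at most $n$ such lines has $O(n^2)$ cells. In
$O(n^2\log n)$ time and $O(n^2)$ memory, one can build both a doubly connected edge
list recording their incidences and a search structure that finds the cell
containing any given point in $O(\log n)$ time.
\end{proposition}

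One pass over the edge list gives a point in every face: clip to a box meeting
all faces, and average the vertices of each. Two faces are \emph{adjacent} if they
share an edge. The resulting graph on the faces is connected, as one sees by
following a generic segment from one face to another.

\section{The Augmented Arrangement}\label{sec:aug}

\subsection{Definition of the Line Arrangement}
A point $p$ is an \emph{anchor} if there are distinct labels $s,t\le p$ with
$s_1=p_1$ and $t_2=p_2$. Equivalently, $p$ is the join of two distinct labels that
are incomparable or share a coordinate, which is the wording used in \cite{LW}.
Anchors lie in $G$, so there are at most $\kappa$ of them.

We identify the query line $y=qx-r$ with the point
$(q,r)\in[0,\infty)\times\R$. The query lines through $p$ then form the line
$r=p_1q-p_2$. Let $\Arr$ be the arrangement of these lines as $p$ ranges over the
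anchors. Its faces are the connected components of the set of oblique lines
containing no anchor.

\subsection{Push and Floor Maps}\label{sec:push}
For a query line $\ell$ and $a\in\R^2$, define
\[\push_\ell(a)=\min\{x\in\ell\mid a\le x\},\qquad
\fl a=\bigvee\{s\in S\mid s\le a\},\]
where $\min\emptyset=\infty$. We also set $\push_\ell(\infty)=\infty$. The
\emph{floor} map $a\mapsto\fl a$ preserves order, and
\begin{equation}\label{eq:floor}
p\le a\iff p\le\fl a\qquad\text{whenever $p$ is a join of labels.}
\end{equation}
In particular, $a$ and $\fl a$ dominate the same labels, so $M_a=M_{\fl a}$ and
$M_{a,b}=M_{\fl a,\fl b}$. Let
\[\PP^\ell=\{\fl a\mid a\in\ell\}.\]
This is a finite chain with least element $\bot$.

Suppose $\ell$ is oblique. Call the nonempty fibers of $\push_\ell\colon S\to\ell$
the \emph{blocks} of $\ell$, and list them in their order along $\ell$ as
$S_1,\dots,S_k$. A point $a\in\ell$ dominates a label $s$ exactly when
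$\push_\ell(s)\le a$. Hence
\begin{equation}\label{eq:blocks}
\PP^\ell=\Bigl\{\,\bigvee(S_1\cup\dots\cup S_i)\Bigm| 0\le i\le k\,\Bigr\}.
\end{equation}
Apart from $\bot$, these are the \emph{template points} of \cite{LW}.

\begin{lemma}[Perturbation]\label{lem:perturb}
Let $\ell$ be an oblique line containing exactly $n$ anchors. Every line $\ell'$
close enough to $\ell$ satisfies $\PP^\ell\subseteq\PP^{\ell'}$ and
$|\PP^{\ell'}\setminus\PP^\ell|\le n$.
\end{lemma}

\begin{proof}
Write $\ell$ as $x=h(y)$ and $\ell'$ as $x=h'(y)$. The first coordinate of
$\push_\ell(s)$ is $\max\{s_1,h(s_2)\}$. Take $\ell'$ so close to $\ell$ that every
strict inequality among the finitely many numbers $s_1$ and $h(s_2)$, for
$s\in S$, survives when $h$ is replaced by $h'$. Labels in different blocks of
$\ell$ then keep their strict order, so the blocks of $\ell'$ arise by cutting
blocks of $\ell$ into consecutive pieces. By \eqref{eq:blocks},
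$\PP^\ell\subseteq\PP^{\ell'}$, and each cut adds at most one point.

Let $s$ belong to the block that pushes to $p\in\ell$. A term attaining
$\max\{s_1,h'(s_2)\}$ also attains the maximum for $\ell$. So either $s_1=p_1$ and
the new maximum is $p_1$, or $s_2=p_2$ and the new maximum is $h'(p_2)$. Only two
values are possible, so the block is cut at most once. If it is cut, it contains
distinct labels $s,t\le p$ with $s_1=p_1$ and $t_2=p_2$, so $p$ is one of the $n$
anchors on $\ell$.
\end{proof}

\subsection{Barcode Templates}
The case $n=0$ of Lemma~\ref{lem:perturb} shows that $\PP^\ell$ is locally
constant on each face $\Delta$. Since $\Delta$ is connected, $\PP^\ell$ has a
single value $\PP^\Delta$ there.

\begin{definition}
The \emph{barcode template} $\B^\Delta$ is the barcode of the restriction of $M$
to $\PP^\Delta$, with each interval $[a,b)$ stored as its pair of endpoints. The
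\emph{augmented arrangement} $\Aug$ is $\Arr$, equipped with the search structure
of Proposition~\ref{prop:arr} and with $\B^\Delta$ at every face $\Delta$.
\end{definition}

Because $M_\bot=0$, including $\bot$ in $\PP^\Delta$ has no effect on $\B^\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:build}\,(i)]
By Proposition~\ref{prop:arr}, the arrangement and search structure occupy
$O(\kappa^2)$ space. By Proposition~\ref{prop:std}, each of the $O(\kappa^2)$
templates has at most $m$ intervals.
\end{proof}

\section{Querying the Augmented Arrangement}\label{sec:query}

\subsection{The Query Procedure}
We keep sorted copies of $X$ and $Y$ with the search structure. Given a query
line $\ell$, select a face $\Delta$ as follows.
\begin{itemize}
\item If $\ell$ is oblique, locate it in $\Arr$ and take any face whose closure
contains it.
\item If $\ell$ is the horizontal line $y=c$, use binary search to find
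$\delta>0$ with $Y\cap(c,c+\delta)=\emptyset$. For $0<\epsilon\le\delta$, let
$\ell_\epsilon$ be the line through $(\min X-1,\,c)$ and
$(\max X+1,\,c+\epsilon)$. Over $[\min X,\max X]$ its height lies in
$(c,c+\delta)$, so it misses $G$. Thus all the $\ell_\epsilon$ lie in one face
$\Delta$, which we find by locating $\ell_\delta$.
\item If $\ell$ is vertical, define the oblique lines $\ell_\epsilon$ in the same
way with the coordinates exchanged, and again locate $\ell_\delta$.
\end{itemize}
Then apply $\push_\ell$ to the endpoints in $\B^\Delta$ and discard empty intervals.

\subsection{Correctness and Complexity of Queries}

\begin{theorem}[{\cite[Theorem~4.2]{LW}}]\label{thm:query}
With $\ell$ and $\Delta$ as above,
\[\B(M^\ell)=\bigl\{\,[\push_\ell(a),\push_\ell(b))\bigm|
[a,b)\in\B^\Delta,\ \push_\ell(a)<\push_\ell(b)\,\bigr\}.\]
If $\ell\in\Delta$, no interval is discarded.
\end{theorem}

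\begin{proof}
We first check that $\PP^\ell\subseteq\PP^\Delta$. For oblique $\ell$, apply
Lemma~\ref{lem:perturb} with $\ell'\in\Delta$. For horizontal $\ell$, every
element of $\PP^\ell$ other than $\bot$ is the floor of a point $(x,c)$ with
$x\in X$. That point dominates the same labels as the point of $\ell_\delta$
directly above it, so the two have the same floor. The vertical case is symmetric.

The floor therefore defines an order-preserving map $f\colon\ell\to\PP^\Delta$,
and $M^\ell$ is the composite of $f$ with the restriction of $M$ to $\PP^\Delta$.
Composing an interval decomposition of that restriction with $f$ shows that
$\B(M^\ell)$ consists of the nonempty preimages of the intervals in $\B^\Delta$.
By \eqref{eq:floor},
\[f^{-1}[a,b)=\{x\in\ell\mid a\le x,\ b\not\le x\}=[\push_\ell(a),\push_\ell(b)).\]
If $\ell\in\Delta$, then $f$ is onto, so no preimage is empty.
\end{proof}

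\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Selecting $\Delta$ takes $O(\log\kappa)$ time, and each push takes constant time,
for a total of $O(\log\kappa+|\B^\Delta|)$. By Theorem~\ref{thm:query},
$|\B^\Delta|=|\B(M^{\ell'})|$ for every $\ell'\in\Delta$. In case~(i), take
$\ell'=\ell$. In case~(ii), $\Delta$ contains lines arbitrarily close to $\ell$ by
construction.
\end{proof}

\section{Computing the Augmented Arrangement}\label{sec:compute}

We begin by sorting $S$ by each coordinate. Points of $G$ are stored as pairs of
indices into $X$ and $Y$, so they can be used to address arrays.

\subsection{Computing the Rank Table}
The \emph{rank table} lists $\rho(a,b)$ for all $a\le b$ in $G$. Since
$\rho(\bot,b)=\rho(a,\infty)=0$, it lets us evaluate \eqref{eq:mult} in constant
time.

\begin{lemma}\label{lem:table}
The rank table can be computed in $O(m^3\kappa+m\kappa^2)$ time and
$O(m^2+\kappa^2)$ memory.
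\end{lemma}

\begin{proof}
For $g\in G$, let $C_g$ be the chain consisting of $g$, the grid points directly
left of $g$, the grid points directly above $g$, and $\bigvee S$. For each $g$ in
turn, compute $\B(M^{C_g})$ in $O(m^3)$ time by Proposition~\ref{prop:std}. Any
$a\le b$ in $G$ both lie in $C_g$ for $g=(b_1,a_2)$. While processing that $g$, we
get $\rho(a,b)$ in $O(m)$ time by counting the intervals that contain both.
\end{proof}

\subsection{Computing the Template Points}

\begin{lemma}\label{lem:chain}
Given $\ell\in\Delta$, the chain $\PP^\Delta$ can be listed in order in $O(m)$ time.
\end{lemma}

\begin{proof}
Labels on or below $\ell$ push onto it in the order of their first coordinates,
and the other labels in the order of their second coordinates. Extract these two
lists from the sorted copies of $S$ and merge them by $\push_\ell$. This gives the
blocks in order, and running joins give $\PP^\Delta$ by \eqref{eq:blocks}.
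\end{proof}

\subsection{Computing the Barcode Templates}

\begin{lemma}\label{lem:step}
Let $\Delta$ and $\Delta'$ be adjacent faces. Given the rank table, the sorted
chains $\PP^\Delta$ and $\PP^{\Delta'}$, and $\B^\Delta$, one can compute
$\B^{\Delta'}$ in $O(m)$ time.
\end{lemma}

\begin{proof}
A line $\ell$ in the shared edge is oblique and contains exactly one anchor. By
Lemma~\ref{lem:perturb}, each of $\PP^\Delta$ and $\PP^{\Delta'}$ is $\PP^\ell$
with at most one point inserted. Append $\infty$ to both chains. Let $D$ consist of
the points lying in only one of them, together with their successors in that
chain. Then $|D|\le4$, and a simultaneous scan of the chains finds $D$.

Let $p\notin D\cup\{\bot\}$ be a point of either chain. Then $p$ lies in both, and
in each its predecessor is the largest common point below $p$. So by
\eqref{eq:mult}, a pair of endpoints outside $D$ has the same multiplicity in
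$\B^\Delta$ and $\B^{\Delta'}$. Copy these pairs from $\B^\Delta$. Then evaluate
\eqref{eq:mult} on each of the $O(m)$ intervals of $\PP^{\Delta'}$ with an endpoint
in $D$, and record that many copies. Both templates have at most $m$ intervals,
so the total time is $O(m)$.
\end{proof}

\section{Complexity of Computing the Augmented Arrangement}\label{sec:complexity}

\subsection{Total Cost}

\begin{proof}[Proof of Theorem~\ref{thm:build}\,(ii)]
The algorithm has five steps.
\begin{enumerate}
\item Sort the labels, and mark the anchors in $G$ by testing all pairs of labels.
This takes $O(m^2)$ time.
\item Build $\Arr$ and its search structure, and pick a point in each face. This
takes $O(\kappa^2\log\kappa)$ time by Section~\ref{sec:arr}.
\item Compute the rank table. This takes $O(m^3\kappa+m\kappa^2)$ time by
Lemma~\ref{lem:table}.
\item Compute every chain $\PP^\Delta$. This takes $O(m\kappa^2)$ time by
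Lemma~\ref{lem:chain}.
\item Compute one template by Proposition~\ref{prop:std}. Run a breadth-first
search of the faces from there, applying Lemma~\ref{lem:step} when a face is first
reached. This takes $O(m^3+m\kappa^2)$ time.
\end{enumerate}
The sum is $O(m^3\kappa+\kappa^2(m+\log\kappa))$. The memory used is $O(m^2)$ for
the presentation and one matrix reduction at a time, $O(\kappa^2)$ for the
arrangement and the table, and $O(m\kappa^2)$ for the chains and templates.
\end{proof}

\subsection{A Faster Rank Table}\label{sec:faster}
Both main theorems are now proved. The term $m^3\kappa$ comes only from step~3,
and it can be reduced by not restarting the elimination at every grid point.

\begin{proposition}
$\Aug$ can be computed in $O(m^3\sqrt\kappa+m\kappa^2)$ time and
$O(m^2+m\kappa^2)$ memory.
\end{proposition}

\begin{proof}
As $\log\kappa=O(m)$, it is enough to compute the rank table within these bounds.
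By symmetry, assume $|Y|\le|X|$, so that $|Y|\le\sqrt\kappa$. For $a\le b$ we have
\[\rho(a,b)=\dim F_a-\dim(F_a\cap R_b).\]
Fix $y\in Y$ and take a fresh copy of the matrix. Put first the rows whose labels
have second coordinate at most $y$, sorted by first coordinate. Whenever $a_2=y$,
the space $F_a$ is then spanned by the first $\dim F_a$ basis vectors. The
\emph{pivot} of a vector is the index of its last nonzero entry, or $0$ for the zero
vector.

Run through $x\in X$ in increasing order. At stage $x$, consider the columns whose
labels have first coordinate at most $x$. While two of them share a nonzero
pivot, take the one whose label has the larger second coordinate (either one in a
tie), and lower its pivot by adding a multiple of the other.

If $b_1\ge x$ and the altered column has label $\le b$, then so does the added
column. Hence at the end of stage $x$, for each $b$ with $b_1=x$, the nonzero columns
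with label $\le b$ still span $R_b$. Their pivots are distinct, so a nontrivial
combination of them has the largest pivot among the columns it involves. For
$a_2=y$, it follows that $\dim(F_a\cap R_b)$ is the number of these columns with
pivot at most $\dim F_a$. Each table entry with $a_2=y$ and $b_1=x$ can thus be read
off in $O(m)$ time.

Every addition lowers a pivot, so for fixed $y$ there are at most $m^2$ additions
and $m^2+m$ searches for a shared pivot. With the pivots stored, each costs
$O(m)$. The total time is $O(m^3|Y|+m\kappa^2)$, and the memory is
$O(m^2+\kappa^2)$.
\end{proof}

\end{document}
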